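\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
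\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A criterion for bulk universality in the Jordan block case]
{A necessary and sufficient condition for bulk universality for periodically modulated recurrence coefficients in the Jordan block case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider orthogonal polynomials with periodically modulated recurrence coefficients in the Jordan block case, with no assumption on the variation of the coefficients. We prove that the Christoffel--Darboux kernel tends to the sine kernel, locally uniformly and at the explicit scale found by \'Swiderski and Trojan, if and only if adjacent short intervals of equal length have asymptotically equal measure. We also give a criterion in terms of the Jacobi parameters, which is necessary and sufficient at the critical rate of variation. It yields asymptotics of the Tur\'an determinants and of the polynomials, even for some purely singular measures. As a special case, two of the four regularity hypotheses of \'Swiderski and Trojan can be dropped.
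\end{abstract}

\maketitle

\section{Introduction}
Consider a probability measure $\mu$ on $\RR$ whose support is infinite and whose moments are finite. Its orthonormal polynomials obey
\begin{equation}\label{eq:rec}
x p_n(x)=a_np_{n+1}(x)+b_np_n(x)+a_{n-1}p_{n-1}(x),\qquad p_{-1}=0,\quad p_0=1,
\end{equation}
with \emph{Jacobi parameters} $a_n>0$ and $b_n\in\RR$. The \emph{Christoffel--Darboux kernel} is $K_n(x,y)=\sum_{k=0}^np_k(x)p_k(y)$.

Fix $N\geq1$ and $N$-periodic sequences $\alpha_n>0$, $\beta_n\in\RR$. Following \cite{JN}, the Jacobi parameters are called \emph{$N$-periodically modulated} if $a_n\to\infty$ and both $\frac{a_{n-1}}{a_n}-\frac{\alpha_{n-1}}{\alpha_n}$ and $\frac{b_n}{a_n}-\frac{\beta_n}{\alpha_n}$ tend to zero. Their behavior is governed by $\frakX_0(0)$, where
\[
\frakX_n(x)=\frakB_{n+N-1}(x)\cdots\frakB_n(x),\qquad
\frakB_n(x)=\begin{pmatrix}0&1\\-\frac{\alpha_{n-1}}{\alpha_n}&\frac{x-\beta_n}{\alpha_n}\end{pmatrix}.
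\]
Our subject is the \emph{Jordan block case}, in which $\frakX_0(0)$ is not diagonalizable. Then $\tr\frakX_0(0)=2\varepsilon$ with $\varepsilon=\pm1$. Put
\[
S_n=\frac{\alpha_{n-1}}{\alpha_n}a_n-a_{n-1},\qquad R_n=\frac{\beta_n}{\alpha_n}a_n-b_n .
\]
Our standing hypothesis is
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\frakX_0(0)\text{ is not diagonalizable},\qquad a_n\to\infty,\\
(S_{jN+i})_j\text{ and }(R_{jN+i})_j\text{ converge for each }i.
\end{gathered}
\end{equation}
It implies $a_n=O(n)$, so $\mu$ is determinate by Carleman's criterion. It also allows one to define
\[
\kappa_j=\sum_{k=jN}^{jN+N-1}\frac{S_k\big(1-\varepsilon[\frakX_k(0)]_{1,1}\big)-\varepsilon R_k[\frakX_k(0)]_{2,1}}{\alpha_{k-1}},\qquad
\tau(z)=\varepsilon\tr\frakX_0'(0)\,z+\lim_{j\to\infty}\kappa_j .
\]
The polynomial $\tau$ has degree one. Let $\Lambda_\pm=\{x\in\RR:\pm\tau(x)>0\}$ and
\[
\rho_n=\sum_{k=0}^n\sqrt{\frac{\alpha_k}{a_k}},\qquad
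\upsilon(x)=\frac{|\tr\frakX_0'(0)|}{2\pi N\sqrt{|\tau(x)|}},\qquad
\scrD_n=p_np_{n+N-1}-p_{n-1}p_{n+N}.
\]
A sequence $(x_n)$ belongs to $\calD_1^N$ if $\sum_n|x_{n+N}-x_n|<\infty$. \'Swiderski and Trojan \cite[Theorems A--D]{ST} studied the Jordan block case under the hypotheses
\begin{equation}\label{eq:old}
(S_n)\in\calD_1^N,\qquad (R_n)\in\calD_1^N,\qquad (a_n^{-1/2})\in\calD_1^N,\qquad a_{n+N}-a_n\to0 .
\end{equation}
They proved that $\mu$ is discrete on $\Lambda_+$ and has a continuous positive density $\mu'$ on $\Lambda_-$. They expressed the asymptotics of the Tur\'an determinants $\scrD_n$ and of $p_n$ through $\mu'$. Finally, with $\sinc x=\frac{\sin x}{x}$, they showed that locally uniformly on $\Lambda_-\times\RR^2$
\begin{equation}\label{eq:oldD}
\lim_{n\to\infty}\frac1{\rho_n}K_n\Big(x+\frac s{\rho_n},x+\frac t{\rho_n}\Big)=\frac{\upsilon(x)}{\mu'(x)}\sinc\big(\pi\upsilon(x)(s-t)\big).
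\end{equation}

Our first theorem determines exactly when the sine kernel appears at this scale. Call $\mu$ \emph{symmetric} on an open interval $U\subset\supp\mu$ if
\[
\lim_{\delta\downarrow0}\frac{\mu([x,x+\delta))}{\mu([x-\delta,x))}=1\qquad\text{locally uniformly on }U.
\]
The term comes from function theory, see \cite{AAN}. Symmetric measures can be singular, so we replace the density by the average
\[
\mu_n^*(x)=\tfrac12\rho_n\,\mu\big([x-\rho_n^{-1},x+\rho_n^{-1}]\big).
\]

\begin{mainthm}\label{thm:A}
Assume \eqref{H} and let $U\subset\Lambda_-$ be an open interval. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Locally uniformly with respect to $(x,s,t)\in U\times\RR^2$,
\[
\lim_{n\to\infty}\frac{K_n(x+s/\rho_n,x+t/\rho_n)}{K_n(x,x)}=\sinc\big(\pi\upsilon(x)(s-t)\big).
\]
\item The measure $\mu$ is symmetric on $U$.
\item Locally uniformly with respect to $x\in U$, for large $n$ there are consecutive zeros $x_n^-<x\le x_n^+$ of $p_n$, and
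\[
\rho_n(x_n^+-x_n^-)\to\frac1{\upsilon(x)},\qquad \frac{K_n(x_n^+,x_n^+)}{K_n(x_n^-,x_n^-)}\to1 .
\]
\item If $n,n'\to\infty$ and $\rho_{n'}/\rho_n\to L\in(0,\infty)$, then $\sum_{k=0}^{n'}u_k^2\big/\sum_{k=0}^nu_k^2\to L$. The convergence is uniform over $x$ in compact subsets of $U$ and over all real generalized eigenvectors $u$ associated with $x$.
\end{enumerate}
If these conditions hold, then locally uniformly with respect to $(x,s,t)\in U\times\CC^2$,
\begin{equation}\label{eq:D}
\lim_{n\to\infty}\frac{\mu_n^*(x)}{\rho_n}K_n\Big(x+\frac s{\rho_n},x+\frac t{\rho_n}\Big)=\upsilon(x)\sinc\big(\pi\upsilon(x)(s-t)\big).
\end{equation}
\end{mainthm}

For the proof see Theorems \ref{thm:root} and \ref{thm:general}. In particular, under \eqref{H}, formula \eqref{eq:oldD} holds locally uniformly on $U\times\RR^2$ with some continuous positive function $\mu'$ if and only if $\mu$ has a continuous positive density on $U$.

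The second theorem is a test which involves the Jacobi parameters only. Let $X_n$ be the $N$-step transfer matrix (see Section \ref{sec:eig}). On a compact subset of $\Lambda_-$, for $j\ge j_0$ with $j_0$ large, put
\[
\theta_j=\arccos\frac{|\tr X_{jN}|}{2\sqrt{\det X_{jN}}},\qquad\Theta_j=\sum_{l=j_0}^{j-1}\theta_l .
\]
We measure the variation on blocks on which $\rho$ doubles:
\[
V_j=\sum_{n=jN}^{jN+N-1}\big(|S_{n+N}-S_n|+|R_{n+N}-R_n|\big),\qquad I_j=\{l\ge j:\rho_{lN}\le2\rho_{jN}\}.
\]

\begin{mainthm}\label{thm:B}
Assume \eqref{H} and let $U\subset\Lambda_-$ be an open interval. Consider the condition
\begin{equation}\label{eq:NR}
\lim_{j\to\infty}\max_{k\in I_j}\Big|\sum_{l=j}^k(\kappa_{l+1}-\kappa_l)\ue^{2\ui\Theta_l(x)}\Big|=0\qquad\text{locally uniformly on }U.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $\sup_j\sum_{l\in I_j}V_l<\infty$ and \eqref{eq:NR} holds, then {\rm(a)--(d)} hold. Moreover, for $0\le i<N$, $n=jN+i$ and $j\to\infty$, uniformly on each compact interval in $U$,
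\begin{align}
\mu_n^*(x)\,a_{n+N-1}^{3/2}|\scrD_n(x)|&=\frac1\pi\sqrt{\alpha_{i-1}|\tau(x)|}+o(1),\label{eq:B}\\
\sqrt{\mu_n^*(x)}\,a_{n+N-1}^{1/4}\,p_n(x)&=\varepsilon^j\sqrt{\frac{|[\frakX_i(0)]_{2,1}|}{\pi\sqrt{\alpha_{i-1}|\tau(x)|}}}\,\sin\big(\Theta_j(x)+\chi_j(x)\big)+o(1).\label{eq:C}
\end{align}
Here $\chi_j$ are continuous real functions, depending on $i$, and $\max_{k\in I_j}|\chi_k-\chi_j|\to0$ uniformly.
\item If $V_j=O\big(\rho_{jN}^{-1}a_{jN}^{-1/2}\big)$, then \eqref{eq:NR} is equivalent to {\rm(a)--(d)}.
\end{enumerate}
\end{mainthm}

Part (i) applies on all of $\Lambda_-$ as soon as $\sum_{l\in I_j}V_l\to0$. For $a_n\asymp n^\gamma$, $0<\gamma\le1$, it thus suffices that $V_j=o(1/j)$, while (ii) settles the case $V_j=O(1/j)$. The small $o$ cannot be replaced by any small constant (Example \ref{ex:sharp}). Part (i) also covers measures which are purely singular on $\Lambda_-$ (Example \ref{ex:sing}).

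When the variation is summable, the last two hypotheses in \eqref{eq:old} are superfluous.

\begin{mainthm}\label{thm:C}
Suppose that $\frakX_0(0)$ is not diagonalizable, $a_n\to\infty$, and $(S_n),(R_n)\in\calD_1^N$. Then $\supp\mu$ has no accumulation point in $\Lambda_+$, and on $\Lambda_-$ the measure $\mu$ is purely absolutely continuous with a continuous positive density $\mu'$. Formulas \eqref{eq:D}, \eqref{eq:B} and \eqref{eq:C} hold on $\Lambda_-$ with $\mu'$ in place of $\mu_n^*$ and with $\chi_j$ independent of $j$.
\end{mainthm}

Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:turan}.

We now compare these results with earlier work. The sequels \cite{ST2,ST3} do without the last hypothesis in \eqref{eq:old} and treat the wider class of tempered parameters. They obtain absolute continuity, asymptotics of $K_n(x,x)$ and continuity of the density, always under summable variation, including a condition of the type $(a_n^{-1/2})\in\calD_1^N$. Eichinger, Luki\'c and Simanek \cite{ELS} derived the sine kernel from a boundary limit of the Weyl function by rescaling canonical systems. Eichinger, Luki\'c and Woracek \cite[Theorem 1.2]{ELW} characterized the sine kernel at one point by the tangent measures of $\mu$. In both papers the scale is implicit, being a function of $K_n(x,x)$. Our Lemmas \ref{lem:sym} and \ref{lem:lim} follow their method, with a moving base point.

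What is new in Theorem \ref{thm:A} is that the scale is \emph{forced} to be $\rho_n\upsilon(x)$ at every point. For compactly supported measures the scale is classically identified under a local Szeg\H{o} condition \cite{MNT,Totik}, which is unavailable here. Condition (c) is an asymptotic counterpart of the characterization of doubling weights by Mastroianni and Totik \cite{MT}, and (a)$\Rightarrow$(c) is the Freud--Levin argument \cite{LL}. The first singular measures with sine kernel limits are due to Breuer \cite{Breuer}; see also \cite{BW}. We do not treat the point where $\tau$ vanishes, nor tempered parameters or $\ell^1$-type perturbations which violate \eqref{H}.

Here is the idea of the proofs. Hypothesis \eqref{H} determines the exponential growth of $K_n(z,\bar z)$ at a fixed distance from the real line. We carry this information down to the distance $A/\rho_n$ by the maximum principle, using one subharmonic and one superharmonic function. The loss is only $O(\log A)$, while the main term is linear in $A$, and this identifies the scale. For Theorem \ref{thm:B} we use a variant of the shifted conjugation of \cite{ST}, followed by a Harris--Lutz transformation \cite{HL} which removes the variation of $a_n^{-1/2}$.

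Section \ref{sec:prelim} collects the tools, and Section \ref{sec:conj} introduces the conjugation. Section \ref{sec:ess} deals with the complement of $\overline{\Lambda_-}$. Section \ref{sec:CD} proves a version of Theorem \ref{thm:A} for general determinate measures. Section \ref{sec:turan} concerns generalized eigenvectors on $\Lambda_-$, and Section \ref{sec:ex} contains the examples.

\subsection*{Notation}
We write $\CC_+$ for the open upper half-plane, $\Delta x_j=x_{j+1}-x_j$, and $\discr X=(\tr X)^2-4\det X$. The letter $C$ denotes constants which may change from line to line.

\section{Preliminaries}\label{sec:prelim}
In this section $\mu$ is an arbitrary determinate measure.

\subsection{Generalized eigenvectors}\label{sec:eig}
Set $a_{-1}=1$. A \emph{generalized eigenvector} associated with $z\in\CC$ is a non-zero sequence $(u_n:n\ge-1)$ which solves the recurrence in \eqref{eq:rec} with $x=z$ for $n\geq 0$. With $\vec u_n=(u_{n-1},u_n)^t$ we have $\vec u_{n+1}=B_n\vec u_n$ and $\vec u_{n+N}=X_n\vec u_n$, where
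\[
B_n(z)=\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{z-b_n}{a_n}\end{pmatrix},\qquad X_n=B_{n+N-1}\cdots B_n .
\]
If $u$ and $u'$ are associated with $z$ and $z'$, then $W_n(u,u')=a_{n-1}(u_{n-1}u_n'-u_nu_{n-1}')$ satisfies
\begin{equation}\label{eq:green}
W_{n+1}(u,u')-W_n(u,u')=(z'-z)u_nu_n'.
\end{equation}
Let $q(z)$ be the generalized eigenvector with $\vec q_0=(-1,0)^t$, and let $m(z)=\int(t-z)^{-1}\ud\mu(t)$. We use the following standard consequences of determinacy, see \cite{Sch}. For real $x$ the series $\sum_n(p_n(x)^2+q_n(x)^2)$ diverges. For $z\in\CC_+$ the square-summable generalized eigenvectors are the multiples of $\psi(z)=q(z)+m(z)p(z)$, and $\Im m(z)=\Im z\sum_{n\ge0}|\psi_n(z)|^2$.

For $z\in\CC_+$ and $y=\Im z$ we define
\[
F_n(z)=\log\big(yK_n(z,\bar z)\Im m(z)\big),\qquad
\Phi_n(z)=\log\frac{\sum_{k\ge0}|\psi_k(z)|^2}{\sum_{k>n}|\psi_k(z)|^2}.
\]

\begin{lemma}\label{lem:pot}
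On $\CC_+$, the function $F_n-2\log y$ is subharmonic, $\Phi_n+\log y$ is superharmonic, and $\Phi_n\ge\max(F_n,0)$.
\end{lemma}
\begin{proof}
If the $f_k$ are holomorphic, then $\log\sum_k|f_k|^2$ is subharmonic. The logarithm of a positive harmonic function is superharmonic. So the first two assertions follow from
\[
F_n-2\log y=\log\sum_{k\le n}|p_k|^2+\log\sum_{k\ge0}|\psi_k|^2,\qquad
\Phi_n+\log y=\log\Im m-\log\sum_{k>n}|\psi_k|^2 .
\]
Let $f=-\psi_{n+1}/\psi_n$ and $g=p_{n+1}/p_n$. By \eqref{eq:green},
\[
yK_n(z,\bar z)=a_n|p_n|^2\Im g,\qquad y\sum_{k>n}|\psi_k|^2=a_n|\psi_n|^2\Im f,\qquad a_n|p_n\psi_n|\,|f+g|=1 .
\]
Hence $\ue^{F_n-\Phi_n}=\Im f\,\Im g/|f+g|^2\le1$. Clearly $\Phi_n\geq0$.
\end{proof}

\subsection{Canonical systems}
Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $H$ be a measurable function on $[0,\infty)$ whose values are real positive semi-definite $2\times2$ matrices of trace $2$. The \emph{Weyl function} $m_H$ of the system $Y'=zJHY$ is determined by the condition that the solution with $Y(0)=(m_H(z),1)^t$ has $\int_0^\infty Y^*HY<\infty$. For $H\equiv\Id$ we have $m_H\equiv\ui$. We need a special case of de Branges' homeomorphism theorem, see \cite[Chapter 5]{Remling}.

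\begin{theorem}\label{thm:dB}
We have $m_{H_j}\to\ui$ locally uniformly on $\CC_+$ if and only if $\int_0^tH_j\to t\Id$ for every $t>0$. In that case the fundamental matrices converge to $\ue^{tzJ}$ locally uniformly with respect to $(t,z)\in[0,\infty)\times\CC$.
\end{theorem}

Given $x,\gamma\in\RR$ and $r,\lambda>0$, put
\begin{equation}\label{eq:xi}
\xi_k=\big(\lambda^{1/2}p_k(x),\ \lambda^{-1/2}(q_k(x)+\gamma p_k(x))\big)^t,\qquad t_n=\frac1{2r}\sum_{k=0}^n|\xi_k|^2,
\end{equation}
and $H=2\xi_k\xi_k^t/|\xi_k|^2$ on $[t_{k-1},t_k)$, where $t_{-1}=0$. Let $u$ be associated with $x+z/r$. Define $Y(t_{k-1})\in\CC^2$ by $u_l=\xi_l^tY(t_{k-1})$ for $l=k-1,k$. The components of $\xi$ have Wronskian $1$, so \eqref{eq:green} gives
\[
Y(t_k)=\Big(\Id+\frac zrJ\xi_k\xi_k^t\Big)Y(t_{k-1}).
\]
Since $\xi_k^tJ\xi_k=0$, the linear interpolation of $Y$ solves $Y'=zJHY$, and $\xi_k^tY=u_k$ on $[t_{k-1},t_k]$. Consequently, for two such solutions,
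\begin{equation}\label{eq:int}
\int_0^{t_n}\tilde Y^tHY=\frac1r\sum_{k=0}^n\tilde u_ku_k .
\end{equation}
The sequence $u=\lambda^{1/2}p$ corresponds to $Y(0)=(1,0)^t$, and $u=\lambda^{-1/2}\psi$ corresponds to $Y(0)=(m_H(z),1)^t$, where
\begin{equation}\label{eq:mH}
m_H(z)=\frac{m(x+z/r)-\gamma}{\lambda}.
\end{equation}
Finally, $\det\int_0^{t_n}H=\sigma_n(x)^2/r^2$, where the \emph{intrinsic scale} $\sigma_n(x)\geq0$ is defined by
\[
\sigma_n(x)^2=\sum_{k=0}^np_k(x)^2\sum_{k=0}^nq_k(x)^2-\Big(\sum_{k=0}^np_k(x)q_k(x)\Big)^2 .
\]

\subsection{Symmetric measures}
The next lemma is a local form of a characterization which goes back to \cite{AAN}.

\begin{lemma}\label{lem:sym}
The measure $\mu$ is symmetric on $U$ if and only if for every sequence $(x_j)$ in a compact subset of $U$ and every $r_j\to\infty$ there are $\lambda_j>0$ and $\gamma_j\in\RR$ such that the corresponding functions \eqref{eq:mH} tend to $\ui$ locally uniformly. One can then take
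\begin{equation}\label{eq:lambda}
\lambda_j=\tfrac\pi2r_j\,\mu\big([x_j-r_j^{-1},x_j+r_j^{-1}]\big).
\end{equation}
\end{lemma}
\begin{proof}
The imaginary part of \eqref{eq:mH} is $\int\frac{\Im z}{|t-z|^2}\ud\nu_j(t)$, where $\nu_j(E)=r_j\lambda_j^{-1}\mu(x_j+E/r_j)$. If it tends to $1$, then $\nu_j\to\ud t/\pi$ vaguely, so $\nu_j([0,1))/\nu_j([-1,0))\to1$. This proves sufficiency.

Suppose that $\mu$ is symmetric and define $\lambda_j$ by \eqref{eq:lambda}. Comparing adjacent intervals of equal rational length, we get $\nu_j\to\ud t/\pi$ vaguely. There is $\delta_0>0$ such that for all $j$ and $\delta\le\delta_0$,
\[
\mu([x_j-2\delta,x_j+2\delta))\le3\mu([x_j-\delta,x_j+\delta)),\qquad \inf_j\mu([x_j-\delta_0,x_j+\delta_0))>0 .
\]
As $\mu(\RR)=1$, it follows that $\nu_j([-L,L))\le CL^{\log_23}$ for all $L\ge1$. Since $\log_23<2$, the imaginary parts tend to $1$ locally uniformly. It remains to take $\gamma_j=\Re m(x_j+\ui/r_j)$.
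\end{proof}

\begin{lemma}\label{lem:lim}
Let $\mu$ be symmetric on $U$, and let $x_j,r_j,\lambda_j,\gamma_j$ be as in Lemma \ref{lem:sym}. Suppose that $\sigma_{n_j}(x_j)/r_j\to\sigma\in[0,\infty)$. Then $r_j^{-1}\sum_{k\le n_j}\xi_k\xi_k^t\to\sigma\Id$, and locally uniformly on $\CC^2$
\begin{equation}\label{eq:limK}
\frac{\lambda_j}{r_j}K_{n_j}\Big(x_j+\frac z{r_j},x_j+\frac{z'}{r_j}\Big)\to\frac{\sin\sigma(z-z')}{z-z'} .
\end{equation}
Moreover, for each $A>0$,
\begin{equation}\label{eq:limF}
\exp F_{n_j}(x_j+\ui A/r_j)\to\tfrac12\sinh(2\sigma A),\qquad\Phi_{n_j}(x_j+\ui A/r_j)\to2\sigma A .
\end{equation}
\end{lemma}
\begin{proof}
By Theorem \ref{thm:dB}, the non-decreasing functions $t\mapsto\det\int_0^tH_j$ converge to $t^2$. Hence $t_{n_j}\to\sigma$, which gives the first assertion. The solutions corresponding to $p$ and $\psi$ converge locally uniformly to $(\cos tz,\sin tz)^t$ and $\ue^{\ui tz}(\ui,1)^t$. The $H_j$ are bounded and converge weakly to $\Id$, so we can pass to the limit in \eqref{eq:int}. The first solution gives \eqref{eq:limK}. Since $\Im m(x_j+\ui A/r_j)/\lambda_j\to1$, it also gives the limit of $\exp F_{n_j}$. The second solution gives $1-\ue^{-\Phi_{n_j}}\to A\int_0^\sigma2\ue^{-2At}\ud t=1-\ue^{-2\sigma A}$.
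\end{proof}

\section{The conjugation}\label{sec:conj}
Assume \eqref{H}. By \cite[Propositions 2.1, 2.2 and Section 3]{ST},
\begin{equation}\label{eq:per}
\tr\frakX_0'(0)=-\sum_{i=0}^{N-1}\frac{[\frakX_i(0)]_{2,1}}{\alpha_{i-1}}\neq0,\qquad
|\tr\frakX_0'(0)|=\sum_{i=0}^{N-1}\frac{|[\frakX_i(0)]_{2,1}|}{\alpha_{i-1}} .
\end{equation}
Choose a real matrix $T$ with $T^{-1}\frakX_0(0)T=\varepsilon\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $|\det T|=1/\alpha_{-1}$. The matrix $T_i=\frakB_{i-1}(0)\cdots\frakB_0(0)T$ conjugates $\frakX_i(0)$ to the same form, and $|\det T_i|=1/\alpha_{i-1}$. Therefore
\begin{equation}\label{eq:T}
[T_i]_{2,1}^2=|[\frakX_i(0)]_{2,1}|/\alpha_{i-1}.
\end{equation}
Put $c_n=a_n/\alpha_n$, so that $c_n-c_{n-1}=S_n/\alpha_{n-1}$, and let
\[
h_j=c_{jN-1}^{-1/2},\qquad \bw_j=(S_k,R_k:jN\le k<jN+N),\qquad d_j=h_{j+1}^{-2}-h_j^{-2}.
\]
Then $\bw_j\to\bw_\infty$ and $|\Delta\bw_j|\asymp V_j$. Both $d_j=d(\bw_j)$ and $\kappa_j=\kappa(\bw_j)$ are linear functions of $\bw_j$. Moreover,
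\begin{equation}\label{eq:h}
h_j\to0,\qquad h_j\geq C^{-1}j^{-1/2},\qquad \rho_{(j+1)N}-\rho_{jN}=(N+o(1))h_j .
\end{equation}
By a \emph{smooth} function we mean a $C^\infty$ function of $(h,\bw)$ near $(0,\bw_\infty)$ and of the spectral parameter. We write $\tau_\bw(z)=\varepsilon\tr\frakX_0'(0)z+\kappa(\bw)$, so that $\tau_{\bw_\infty}=\tau$.

For a generalized eigenvector $u$ we set
\[
Z_j=T\diag(h_j^{1/2},h_j^{3/2}),\qquad v_j=\varepsilon^jZ_j^{-1}\vec u_{jN},\qquad Y_j=\varepsilon Z_{j+1}^{-1}X_{jN}Z_j .
\]
Thus $v_{j+1}=Y_jv_j$.

\begin{proposition}\label{prop:conj}
There is a smooth function $\calR$ such that $Y_j(z)=\Id+h_j\calR(h_j,\bw_j,z)$ for large $j$, and
\[
\det(\Id+h\calR)=1,\qquad\calR(0,\bw,z)=\begin{pmatrix}0&1\\\tau_\bw(z)&0\end{pmatrix}.
\]
\end{proposition}
\begin{proof}
We omit the index $j$. For $jN\le k<jN+N$,
\begin{equation}\label{eq:Bk}
B_k(z)=\frakB_k(0)\bigg\{\Id-\frac1{\alpha_{k-1}c_k}\begin{pmatrix}S_k&z+R_k\\0&0\end{pmatrix}\bigg\},\qquad
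c_k=h^{-2}+\sum_{l=jN}^k\frac{S_l}{\alpha_{l-1}} .
\end{equation}
Hence $\tilde X=\varepsilon T^{-1}X_{jN}T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)+h^2E$ with $E$ smooth. Also $\det\tilde X=g^{-4}$, where $g=(1+dh^2)^{1/4}$. Since $h_{j+1}=hg^{-2}$,
\begin{equation}\label{eq:Y}
Y_j=\begin{pmatrix}g&0\\0&g^3\end{pmatrix}\begin{pmatrix}1+h^2E_{1,1}&h+h^3E_{1,2}\\hE_{2,1}&1+h^2E_{2,2}\end{pmatrix}.
\end{equation}
It remains to find $E_{2,1}$ at $h=0$. On the one hand, $\discr\tilde X=4h^2E_{2,1}+O(h^4)$. On the other hand, \eqref{eq:Bk} and the cyclicity of the trace give
\[
\tr X_{jN}=2\varepsilon-h^2\sum_k\frac{S_k[\frakX_k(0)]_{1,1}+(z+R_k)[\frakX_k(0)]_{2,1}}{\alpha_{k-1}}+O(h^4).
\]
As $\det X_{jN}=1-h^2\sum_kS_k/\alpha_{k-1}+O(h^4)$, by \eqref{eq:per} we get $\discr X_{jN}=4h^2\tau_\bw(z)+O(h^4)$.
\end{proof}

\section{Essential spectrum and root asymptotics}\label{sec:ess}
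\begin{theorem}\label{thm:root}
Assume \eqref{H}. Then $\supp\mu$ has no accumulation point in $\Lambda_+$. Moreover, with the principal branch of the square root,
\[
\lim_{n\to\infty}\frac{\log K_n(z,\bar z)}{2\rho_n}=\frac{\Re\sqrt{\tau(z)}}N\qquad\text{locally uniformly on }\CC_+ .
\]
\end{theorem}
\begin{proof}
Let $D\subset\CC\setminus\overline{\Lambda_-}$ be a closed disc, so that $\Re\sqrt\tau>0$ on $D$. For $v\in\CC^2$ put $v^\pm=v_2\pm\sqrt\tau\,v_1$ and $\|v\|=\max(|v^+|,|v^-|)$. By Proposition \ref{prop:conj}, uniformly on $D$,
\[
v_{j+1}^\pm=(1\pm h_j\sqrt\tau)v_j^\pm+o(h_j)\|v_j\| .
\]
So there is $j_0$ such that for $j\ge j_0$ the inequality $|v_j^+|\ge|v_j^-|$ implies $|v_{j+1}^+|>|v_{j+1}^-|$. Once it holds,
\begin{equation}\label{eq:growth}
\log\|v_{j+1}\|-\log\|v_j\|=h_j\big(\Re\sqrt\tau+o(1)\big).
\end{equation}
For an arbitrary solution, \eqref{eq:growth} holds with ``$\le$'', uniformly on $D$. If $|v_j^+|\le|v_j^-|$ for all $j\ge j_0$, then \eqref{eq:growth} holds with $-\Re\sqrt\tau$ in place of $\Re\sqrt\tau$, and $u\in\ell^2$ by \eqref{eq:h}.

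For $z\in\CC_+$ we have $p(z)\notin\ell^2$, so \eqref{eq:growth} applies to $p(z)$. By \eqref{eq:h}, $\log j$ and $\log h_j$ are $o(\rho_{jN})$. Thus $\rho_n^{-1}\log|\vec p_n|$ tends to $N^{-1}\Re\sqrt\tau$ pointwise and is locally uniformly bounded above. Since $\Im(p_n/p_{n-1})>0$, the function $\log|\vec p_n|$ differs by at most $\log2$ from the harmonic function $\log|p_n+\ui p_{n-1}|$. By Harnack's inequality the convergence is locally uniform. Now use $|\vec p_n|^2\le K_n(z,\bar z)\le\sum_{k\le n}|\vec p_k|^2$.

Next, let $D$ be centered at a point of $\Lambda_+$. For $k>j_0$, the solution with $(v_k^+,v_k^-)=(0,1)$ satisfies $|v_j^+|<|v_j^-|$ for $j_0\le j\le k$. Hence the ratios $f_k=v_{j_0}^+/v_{j_0}^-$ are holomorphic, bounded by $1$ and real on $D\cap\RR$. Let $f$ be a subsequential limit. The solution $u$ with $(v_{j_0}^+,v_{j_0}^-)=(f,1)$ satisfies $|v_j^+|\le|v_j^-|$ for all $j\geq j_0$, so it is square-summable. Therefore $m=-u_0/u_{-1}$ extends meromorphically to the interior of $D$, with real values on the real line. Thus $\supp\mu$ has no accumulation point there.
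\end{proof}

\section{The Christoffel--Darboux kernel}\label{sec:CD}
The function $M=N^{-1}\Re\sqrt\tau$ is positive and harmonic on $\CC_+$. On $\Lambda_-$ it vanishes and has normal derivative $\pi\upsilon$. So Theorem \ref{thm:A} follows from Theorem \ref{thm:root} and the next result, in which no periodic structure is assumed.

\begin{theorem}\label{thm:general}
Let $\mu$ be determinate, let $U$ be an open interval, and let $(\rho_n)$ increase to infinity with $\rho_{n+1}/\rho_n\to1$. Suppose that
\[
\frac{\log K_n(z,\bar z)}{2\rho_n}\to M(z)\qquad\text{locally uniformly on }\CC_+,
\]
where $M$ is positive, harmonic, and extends continuously by zero to $U$. Put $\upsilon(x)=\frac1\pi\partial_yM(x+\ui y)|_{y=0}$. Then conditions {\rm(a)--(d)} of Theorem \ref{thm:A} are equivalent, and they imply \eqref{eq:D}.
\end{theorem}

By the reflection principle and Hopf's lemma, $M$ is harmonic across $U$ and $\upsilon$ is continuous and positive. The main step is the identification of the intrinsic scale.

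\begin{proposition}\label{prop:scale}
Under the hypotheses of Theorem \ref{thm:general}, if $\mu$ is symmetric on $U$, then $\sigma_n/\rho_n\to\pi\upsilon$ locally uniformly on $U$.
\end{proposition}
\begin{proof}
Fix a compact interval $I\subset U$ and let $Q=\{x+\ui y:x\in I,\ 0\le y\le|I|+1\}$. On $Q$ we have $0\le M\le Cy$. The function $K_n(z,\bar z)$ is at least $1$. It is non-decreasing in $y$, because the $p_k$ have real zeros. Therefore
\begin{equation}\label{eq:unif}
\sup_{z\in Q}\big|\log K_n(z,\bar z)-2\rho_nM(z)\big|=o(\rho_n).
\end{equation}
We apply the maximum principle in the half-discs
\[
\Omega(x,r,d)=\{z:|z-x-\ui/r|<d,\ \Im z>1/r\}.
\]
If $x+\ui A/r$ lies in this half-disc, then the harmonic measure of the arc at this point is $\frac4\pi\arctan\frac{A-1}{rd}\le\frac{2A}{rd}$. Below, $n$ may run through a subsequence.

\begin{claim}\label{clm:up}
Let $[x_n-d_n,x_n+d_n]\subset I$ and $\rho_n=O(r_nd_n)$. Suppose that $\sigma_n\le C_0r_n$ on these intervals. Then there is $C$ such that for every $A>1$,
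\[
F_n(x_n+\ui A/r_n)\le2\rho_nM(x_n+\ui A/r_n)+2\log A+C+o(1).
\]
\end{claim}
Note that $r_n\to\infty$. The function $G_n=F_n-2\log(r_ny)-2\rho_nM$ is subharmonic by Lemma \ref{lem:pot}. On the diameter of $\Omega(x_n,r_n,d_n)$ we have $G_n\le F_n\le C$ for large $n$. Indeed, otherwise we would contradict \eqref{eq:limF} along a subsequence, with $A=1$ and some $\sigma\le C_0$. Since $y\Im m\le1$, we have $F_n\le\log K_n(z,\bar z)$. So $G_n\le o(\rho_n)$ on the arc, by \eqref{eq:unif}. Hence $G_n(x_n+\ui A/r_n)\le C+o(\rho_n)A/(r_nd_n)$, which proves the claim.

\begin{claim}\label{clm:apriori}
We have $L_n:=\max_{x\in I}\dist(x,\partial I)\,\sigma_n(x)=O(\rho_n)$.
\end{claim}
Suppose that $L_n/\rho_n\to\infty$ along a subsequence. Let the maximum be attained at $x_n$, and take $r_n=\sigma_n(x_n)$ and $d_n=\frac12\dist(x_n,\partial I)$. Then $r_nd_n=L_n/2$ and $\rho_n/r_n\to0$. By maximality, $\sigma_n\le2r_n$ on $[x_n-d_n,x_n+d_n]$. Since $M\le Cy$, Claim \ref{clm:up} and \eqref{eq:limF} with $\sigma=1$ give
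\[
\log\big(\tfrac12\sinh2A\big)\le2\log A+C\qquad\text{for all }A>1 .
\]
This is absurd, and the claim follows.

Now let $x_n\to x$, an interior point of $I$, and let $d=\frac12\dist(x,\partial I)$. By Claim \ref{clm:apriori}, after passing to a subsequence we may assume that $\sigma_n(x_n)/\rho_n\to\sigma\in[0,\infty)$. We must show that $\sigma=\pi\upsilon(x)$. Observe that $\rho_nM(x_n+\ui A/\rho_n)\to\pi\upsilon(x)A$.

By Claim \ref{clm:apriori}, we can apply Claim \ref{clm:up} with $r_n=\rho_n$ and $d_n=d$. Together with \eqref{eq:limF} it gives
\[
\tfrac12\sinh(2\sigma A)\le CA^2\ue^{2\pi\upsilon(x)A}\qquad\text{for all }A>1 .
\]
Thus $\sigma\le\pi\upsilon(x)$.

For the opposite inequality consider the superharmonic function $\tilde G_n=\Phi_n+\log(\rho_ny)-2\rho_nM$ on $\Omega(x_n,\rho_n,d)$. On the diameter $\tilde G_n\ge-C$, because $\Phi_n\ge0$ and $M\le Cy$. On $Q$ we have $\Im m\ge y/C$. Hence on the arc
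\[
\Phi_n\ge F_n\ge\log K_n(z,\bar z)-2\log\rho_n-C,
\]
and so $\tilde G_n\ge-o(\rho_n)$ there, by \eqref{eq:unif}. Consequently $\tilde G_n(x_n+\ui A/\rho_n)\ge-C-o(1)$. By \eqref{eq:limF},
\[
2\sigma A+\log A-2\pi\upsilon(x)A\ge-C\qquad\text{for all }A>1 .
\]
Thus $\sigma\ge\pi\upsilon(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(b)$\Rightarrow$(a), (d) and \eqref{eq:D}. Let $x_n\to x\in U$. Apply Lemma \ref{lem:lim} with $r=\rho_n$, so that \eqref{eq:lambda} reads $\lambda=\pi\mu_n^*(x_n)$. By Proposition \ref{prop:scale}, $\sigma=\pi\upsilon(x)$. Thus \eqref{eq:limK} gives \eqref{eq:D}, and hence (a). If $\rho_{n'}/\rho_n\to L$, the same lemma gives
\[
\frac1{\rho_n}\sum_{k\le n}\xi_k\xi_k^t\to\pi\upsilon(x)\Id,\qquad\frac1{\rho_n}\sum_{k\le n'}\xi_k\xi_k^t\to L\pi\upsilon(x)\Id .
\]
Every real generalized eigenvector has the form $u_k=\xi_k^te$ with $e\in\RR^2$, so (d) follows.

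(d)$\Rightarrow$(b). Let $(x_j)$ lie in a compact subset of $U$ and let $r_j\to\infty$. By (d), $\sigma_n\to\infty$ and $\sigma_{n+1}/\sigma_n\to1$ locally uniformly. So there are $n_j\to\infty$ with $\sigma_{n_j}(x_j)/r_j\to1$. By Gram--Schmidt, choose $\lambda_j,\gamma_j$ in \eqref{eq:xi} so that $\sum_{k\le n_j}\xi_k\xi_k^t=\sigma_{n_j}(x_j)\Id$. Given $L>0$, pick $n_j'$ with $\rho_{n_j'}/\rho_{n_j}\to L$. By (d), the integral of $H_j$ over $[0,t_{n_j'}]$ tends to $L\Id$. Taking traces, $t_{n_j'}\to L$, and so $\int_0^LH_j\to L\Id$. Now Theorem \ref{thm:dB} and Lemma \ref{lem:sym} give (b).

(a)$\Rightarrow$(c). By (a), $K_n(x,\cdot)$ changes sign at least twice on each side of $x$ within distance $O(1/\rho_n)$. By the Christoffel--Darboux formula, the zeros of $(t-x)K_n(x,t)$ interlace or coincide with those of $p_n$. Hence $x_n^\pm$ exist and $x_n^\pm-x=O(1/\rho_n)$. The polynomial $K_n(x_n^-,t)$ is a multiple of $p_n(t)/(t-x_n^-)$, so $x_n^+$ is its first zero to the right of $x_n^-$. Both limits in (c) now follow from (a) at the base point $x_n^-$.

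(c)$\Rightarrow$(b). Let $(x_j)$ lie in a compact subset of $U$ and let $\delta_j\downarrow0$. Fix a large $L$ and choose $n=n_j$ with $\delta_j\rho_n\upsilon(x_j)\to L$. Let $z_1<\dots<z_n$ be the zeros of $p_n$ and let $w_k=1/K_n(z_k,z_k)$. The Markov--Stieltjes inequalities \cite[Theorem 3.41.1]{Szego} state that
\[
\sum_{k<l}w_k\le\mu((-\infty,z_l))\le\mu((-\infty,z_l])\le\sum_{k\le l}w_k .
\]
By (c), for large $j$ each of the intervals $[x_j-\delta_j,x_j)$ and $[x_j,x_j+\delta_j)$ contains $L+O(1)$ zeros. The weights of all zeros within distance $2\delta_j$ from $x_j$ are asymptotically equal to one number $w$. So both intervals have measure $(L+O(1))w$, with an absolute implied constant. Since $L$ is arbitrary, (b) follows.
\end{proof}

\section{Tur\'an determinants and asymptotics of generalized eigenvectors}\label{sec:turan}
Assume \eqref{H} and fix a compact interval $K\subset\Lambda_-$. In this section $u$ is a real generalized eigenvector associated with $x\in K$, and $\scrD_n(u)=\det(\vec u_{n+N},\vec u_n)$. All estimates are uniform in $x$ and $u$. We put
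\[
\Gamma_j(x)=-\frac{\Delta\kappa_j}{4\tau(x)}\,\ue^{-2\ui\Theta_j(x)} .
\]

\begin{lemma}\label{lem:omega}
For $j\ge j_0$ there are $\RR$-linear isomorphisms $u\mapsto\omega_j\in\CC$, depending continuously on $x$, such that
\begin{align}
\omega_{j+1}&=\omega_j+\Gamma_j\overline{\omega_j}+O(e_j|\omega_j|),\qquad\text{where } e_j=o(V_j)+d_j^2h_j^4,\label{eq:om}\\
u_{jN+i}&=\varepsilon^jh_j^{1/2}\Big([T_i]_{2,1}|\tau|^{-1/4}\Im(\ue^{\ui\Theta_j}\omega_j)+o(|\omega_j|)\Big),\label{eq:u}\\
|\scrD_{jN+i}(u)|&=(1+o(1))\,\alpha_{i-1}^{-1}h_j^3|\tau|^{1/2}|\omega_j|^2\label{eq:tur}
\end{align}
for $0\le i<N$. If $j\to\infty$ and $\rho_{kN}-\rho_{jN}\to\infty$, then
\begin{equation}\label{eq:av}
\sum_{n=jN}^{kN-1}u_n^2=(\pi\upsilon+o(1))\sum_{l=j}^{k-1}(\rho_{(l+1)N}-\rho_{lN})|\omega_l|^2 .
\end{equation}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:conj}, the matrix $\Id+h\calR$ has eigenvalues $\ue^{\pm\ui\vartheta}$, where $\vartheta/h$ is smooth and equals $|\tau_\bw|^{1/2}$ at $h=0$. The same is true of $\theta/h$, because $\sin^2\theta=-\discr X_{jN}/(4\det X_{jN})$. By \eqref{eq:Y},
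\[
\cos\vartheta-\cos\theta=\tfrac12g(g-1)(g\tilde X_{2,2}-\tilde X_{1,1}),
\]
which is $dh^4$ times a smooth function. Also, $\Delta h=h(g^{-2}-1)$ is $dh^3$ times a non-vanishing smooth function. Hence $\vartheta=\theta+\varphi\,\Delta h$ with $\varphi$ smooth and real.

The eigenvalues of $\calR$ are simple. So there is a smooth row vector $\ell=(\ell_1,\ell_2)$ with
\[
\ell(\Id+h\calR)=\ue^{\ui\vartheta}\ell,\qquad\Im(\ell_1\overline{\ell_2})=1,\qquad\ell(0,\bw,x)=\big(\ui|\tau_\bw|^{1/4},|\tau_\bw|^{-1/4}\big).
\]
The normalization implies $\partial_h\ell=\ui\mathsf a\ell+\mathsf b\bar\ell$ with $\mathsf a$ real. After multiplying $\ell$ by $\exp(-\ui\int_0^h(\mathsf a+\varphi))$, we may assume that $\mathsf a=-\varphi$. At $h=0$ the vector $\ell$ depends on $\bw$ only through $\kappa$, and $\partial_\kappa\ell=-\bar\ell/(4\tau_\bw)$. We use the subscript $j$ for values at $(h_j,\bw_j)$. Taylor's formula gives
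\[
\ell_{j+1}=(1-\ui\varphi_j\Delta h_j)\ell_j+\Big(\mathsf b_j\Delta h_j-\frac{\Delta\kappa_j}{4\tau}\Big)\overline{\ell_j}+O(e_j).
\]
Therefore $\zeta_j=\ell_jv_j$, whose modulus is comparable to $|v_j|$, satisfies
\begin{equation}\label{eq:zeta}
\zeta_{j+1}=\ue^{\ui\theta_j}\zeta_j+\Big(\mathsf b_j\Delta h_j-\frac{\Delta\kappa_j}{4\tau}\Big)\ue^{-\ui\theta_j}\overline{\zeta_j}+O(e_j|\zeta_j|).
\end{equation}

The sequence $(\Delta h_j)$ need not be summable, so we remove it. Let
\[
G_j=\frac{\mathsf b_j\Delta h_j}{\ue^{2\ui\theta_j}-1},\qquad\eta_j=\zeta_j+G_j\overline{\zeta_j},\qquad\omega_j=\ue^{-\ui\Theta_j}\eta_j .
\]
The number $G_j$ is $d_jh_j^2$ times a smooth function. Hence
\[
|\Delta G_j|+|G_j|\big(|\Delta h_j|+V_j\big)\le C\big(h_j^2V_j+d_j^2h_j^4\big).
\]
Since $(\mathsf b_j\Delta h_j+G_j)\ue^{-\ui\theta_j}=G_j\ue^{\ui\theta_j}$, formula \eqref{eq:zeta} yields
\[
\eta_{j+1}=\ue^{\ui\theta_j}\eta_j-\frac{\Delta\kappa_j}{4\tau}\ue^{-\ui\theta_j}\overline{\eta_j}+O(e_j|\eta_j|).
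\]
As $\theta_j\to0$, this gives \eqref{eq:om}.

Next, let $\zeta_j^\circ=|\tau|^{-1/4}v_{j,2}+\ui|\tau|^{1/4}v_{j,1}$, so that $\eta_j=\zeta_j^\circ(1+o(1))$. By \eqref{eq:Bk}, the matrix $\Pi_j=B_{jN+i-1}\cdots B_{jN}$ equals $T_iT^{-1}$ plus $h_j^2$ times a smooth function. Thus $\vec u_{jN+i}=\varepsilon^j\Pi_jZ_jv_j$ gives \eqref{eq:u}. Moreover, $\Delta\Pi_j=o(h_j^2)$, whence
\[
\scrD_{jN+i}(u)=\det\Pi_j\cdot\scrD_{jN}(u)+o(h_j^3|v_j|^2).
\]
Since $Z_j^{-1}Z_{j+1}=\Id+O(h_j^2)$, Proposition \ref{prop:conj} gives
\[
\scrD_{jN}(u)=\varepsilon\det Z_j\cdot h_j\big(v_{j,2}^2+|\tau|v_{j,1}^2+o(|v_j|^2)\big),
\]
and \eqref{eq:tur} follows.

Finally, Proposition \ref{prop:conj} gives $\zeta_{l+1}^\circ=(1+\ui h_l|\tau|^{1/2}+o(h_l))\zeta_l^\circ$. Squaring and summing over $j\le l<k$, we get
\[
2\ui|\tau|^{1/2}\sum_lh_l(\zeta_l^\circ)^2=(\zeta_k^\circ)^2-(\zeta_j^\circ)^2+o\Big(\sum_lh_l|\zeta_l^\circ|^2\Big).
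\]
We have $|\zeta_{l+1}^\circ/\zeta_l^\circ|=1+o(h_l)$ and $\sum_lh_l\to\infty$, so the two boundary terms are absorbed by the last one. Hence $\sum_lh_l(\Im\zeta_l^\circ)^2=(\frac12+o(1))\sum_lh_l|\omega_l|^2$. By \eqref{eq:per} and \eqref{eq:T}, $|\tau|^{-1/2}\sum_i[T_i]_{2,1}^2=2\pi N\upsilon$. Now \eqref{eq:av} follows from \eqref{eq:u} and \eqref{eq:h}.
\end{proof}

The terms $d_j^2h_j^4$ are controlled by the variation of $(S_n)$ alone. Indeed, $h_l^2-h_{l+1}^2=d_lh_l^2h_{l+1}^2$, so summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{l=j}^kd_l^2h_l^4\le C\sum_{l=j}^kd_l(h_l^2-h_{l+1}^2)\le C\Big(\sup_{l\ge j}h_l^2\Big)\Big(1+\sum_{l=j}^kV_l\Big).
\end{equation}
Thus if $\sum_{l\in I_j}V_l$ is bounded, then
\begin{equation}\label{eq:err}
\sup_j\sum_{l\in I_j}|\Gamma_l|<\infty,\qquad\lim_{j\to\infty}\sum_{l\in I_j}e_l=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
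Let $K\subset U$ be a compact interval.

(i) By \eqref{eq:om} and \eqref{eq:err}, both $\max_{l\in I_j}|\omega_l|$ and $\sum_{l\in I_j}|\Delta\omega_l|$ are $O(|\omega_j|)$. Hence, by \eqref{eq:NR} and summation by parts, $\sum_{l=j}^{k-1}\Gamma_l\overline{\omega_l}=o(|\omega_j|)$ for $k\in I_j$. Therefore
\begin{equation}\label{eq:slow}
\max_{k\in I_j}|\omega_k/\omega_j-1|\to0 .
\end{equation}
In particular, $|\omega_l|^2\le C(\rho_{jN}/\rho_{lN})^{1/2}|\omega_j|^2$ for $j_0\le l\le j$. We claim that
\begin{equation}\label{eq:kar}
\sum_{k=0}^nu_k^2=(\pi\upsilon+o(1))\,\rho_n|\omega_j|^2,\qquad j=\lfloor n/N\rfloor .
\end{equation}
Fix $\delta\in(0,1)$. By \eqref{eq:av} and \eqref{eq:slow}, the terms with $\rho_k\ge\delta\rho_n$ contribute $(\pi\upsilon(1-\delta)+o(1))\rho_n|\omega_j|^2$. By \eqref{eq:u} and the bound on $|\omega_l|^2$, the remaining terms contribute at most $C(\delta^{1/2}\rho_n+\rho_n^{1/2})|\omega_j|^2$. This proves \eqref{eq:kar}.

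Condition (d) follows from \eqref{eq:kar} and \eqref{eq:slow}, so Theorem \ref{thm:A} applies. Take $u=p(x)$. Comparing \eqref{eq:kar} with \eqref{eq:D} for $s=t=0$, we obtain
\begin{equation}\label{eq:dens}
\pi\mu_n^*(x)\,|\omega_j|^2\to1 .
\end{equation}
We have $a_{n+N-1}h_j^2\to\alpha_{i-1}$. So \eqref{eq:tur} gives \eqref{eq:B}, while \eqref{eq:u} and \eqref{eq:T} give \eqref{eq:C}. Here $\chi_j$ is a continuous branch of $\arg\omega_j$, shifted by $\pi$ if $[T_i]_{2,1}<0$. By \eqref{eq:slow} the branches can be chosen as stated.

(ii) By \eqref{eq:h} the hypothesis means that $V_l\le C\log(\rho_{(l+1)N}/\rho_{lN})$. So \eqref{eq:err} holds, and in view of (i) it remains to deduce \eqref{eq:NR} from (d). Fix $L\in(1,2)$ and choose $k=k(j)$ with $\rho_{kN}/\rho_{jN}\to L$. By \eqref{eq:om}, $\big|\log|\omega_l/\omega_j|\big|\le C\log L+o(1)$ for $j\le l\le k$. Hence (d) and \eqref{eq:av} give
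\[
(L-1+o(1))\sum_{n<jN}u_n^2=(\pi\upsilon+o(1))(L-1)L^{O(1)}\rho_{jN}|\omega_j|^2 ,
\]
where the exponent is bounded independently of $L$. Letting $L\downarrow1$, we get $\sum_{n<jN}u_n^2=(\pi\upsilon+o(1))\rho_{jN}|\omega_j|^2$. Using (d) again, we find that $|\omega_k/\omega_j|\to1$ uniformly for $k\in I_j$ and for all $u$.

Write the $\RR$-linear map $\omega_j\mapsto\omega_k$ as $\omega_k=P_k\omega_j+Q_k\overline{\omega_j}$. Then $|P_k|+|Q_k|\to1$ and $\big||P_k|-|Q_k|\big|\to1$. By \eqref{eq:om},
\[
\Delta P_k=\Gamma_k\overline{Q_k}+O(e_k),\qquad\Delta Q_k=\Gamma_k\overline{P_k}+O(e_k),\qquad P_j=1,\quad Q_j=0 .
\]
These increments tend to zero, so $|P_k|$ and $|Q_k|$ cannot exchange their roles, and $\max_{k\in I_j}|Q_k|\to0$. By \eqref{eq:err}, the first equation now gives $P_k=1+o(1)$. Then the second gives $\sum_{l=j}^{k-1}\Gamma_l=Q_k+o(1)=o(1)$. This is \eqref{eq:NR}.
\end{proof}

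\begin{proof}[Proof of Theorem \ref{thm:C}]
Hypothesis \eqref{H} holds, so the assertion about $\Lambda_+$ is in Theorem \ref{thm:root}. Since $\sum_jV_j<\infty$, Theorem \ref{thm:B}(i) applies with $U=\Lambda_-$. By \eqref{eq:abel}, $\sum_j(\sup_K|\Gamma_j|+e_j)<\infty$. Hence, by \eqref{eq:om}, for $u=p(x)$ the sequence $(\omega_j)$ converges uniformly on $K$ to a continuous function $\omega_\infty$ without zeros. So $(\chi_j)$ converges uniformly, and by \eqref{eq:dens}, $\mu_n^*\to1/(\pi|\omega_\infty|^2)$ uniformly on $K$. Since $\mu_n^*(x)\ud x\to\mu$ vaguely, this limit is the density of $\mu$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{Non-monotone growth}
\begin{example}
Let $N=1$, $\alpha_n\equiv1$, $\beta_n\equiv-2$, and
\[
a_n=\big(2+\sin\log(n+2)\big)\log(n+2),\qquad b_n=-2a_n .
\]
Then $R_n=0$, $S_n\to0$ and $\Delta S_n=O(n^{-2}\log n)$. So Theorem \ref{thm:C} applies with $\tau(x)=x$. The variation of $a_n^{-1/2}$ over the $k$th period of the sine is of order $k^{-1/2}$. Thus $(a_n^{-1/2})\notin\calD_1^1$ and \eqref{eq:old} fails.
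\end{example}

\subsection{The critical rate}
\begin{example}\label{ex:sharp}
Take any parameters satisfying \eqref{H} and $V_j=o(h_j/\rho_{jN})$, for instance $a_n=\alpha_n(n+1)^\gamma$ and $b_n=\beta_n(n+1)^\gamma$ with $0<\gamma\le1$. Fix $x_*\in\Lambda_-$ and a small $\delta>0$. All phases below are evaluated at $x_*$. We add a perturbation of Wigner--von Neumann type:
\[
\tilde b_n=b_n-f_j,\qquad f_j=\frac{\delta\sin2\Theta_j}{\rho_{jN}},\qquad jN\le n<jN+N,\quad j\ge j_0 .
\]
This does not change $\tau$ or $\rho_n$, and $\tilde\kappa_j=\kappa_j+\tau'f_j$. We have
\[
\Delta f_j=\frac{2\delta\theta_j\cos2\Theta_j}{\rho_{jN}}+o\Big(\frac{h_j}{\rho_{jN}}\Big),
\]
so $\tilde V_j\le(C\delta+o(1))h_j/\rho_{jN}$. Since $\theta/h$ is smooth, $\tilde\theta_l-\theta_l=O(\delta h_l/\rho_{lN})$. Hence $\tilde\Theta_l-\Theta_l$ varies by $O(\delta)$ on $I_j$. Summation by parts gives $\sum_{l\in I_j}\theta_l\ue^{4\ui\Theta_l}/\rho_{lN}\to0$. Therefore
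\[
\Big|\sum_{l\in I_j}\Delta\tilde\kappa_l\,\ue^{2\ui\tilde\Theta_l}\Big|=\frac{\delta|\tau'|\sqrt{|\tau(x_*)|}\,\log2}N+O(\delta^2)+o(1).
\]
By Theorem \ref{thm:B}(ii), for every sufficiently small $\delta$ conditions (a)--(d) fail on each interval containing $x_*$.
\end{example}

\subsection{Singular measures}
The last example adapts Pearson's sparse construction \cite{Pearson}.

\begin{example}\label{ex:sing}
Let $N=1$, $\alpha_n\equiv1$ and $\beta_n\equiv-2$. Let $n_k$, $k\geq1$, be independent and uniformly distributed on the integers in $[4^k,2\cdot4^k)$. Put
\[
a_n=n+1,\qquad b_n=-2a_n-\sum_{k:\,n_k<n}\frac{(-1)^k}{\sqrt k}.
\]
Then \eqref{H} holds, $\Lambda_-$ is not random, $h_j=j^{-1/2}$, and $I_j\subset[j,5j]$ for large $j$. Hence $\sum_{l\in I_j}V_l\to0$, and \eqref{eq:D}--\eqref{eq:C} hold on $\Lambda_-$ for every realization. We show that almost surely $\mu$ is purely singular continuous on $\Lambda_-$.

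Fix $x\in\Lambda_-$ and take $u=p(x)$. For $j\notin\{n_k\}$, formula \eqref{eq:zeta} gives $\zeta_{j+1}=\ue^{\ui\theta_j}\zeta_j(1+O(j^{-3/2}))$. For $j=n_k$, the formula for $\ell(0,\bw,x)$ gives
\[
\ell_{j+1}=\cosh(y_k)\,\ell_j-\sinh(y_k)\,\overline{\ell_j}+O(2^{-k}),\qquad y_k=\frac14\log\frac{\tau_{\bw_{j+1}}(x)}{\tau_{\bw_j}(x)} .
\]
The numbers $y_k$ are not random and $|y_k|\asymp k^{-1/2}$. With $\phi_k=\theta_{n_k}+\arg\zeta_{n_k}$ we obtain
\[
\log\Big|\frac{\zeta_{4^{k+1}}}{\zeta_{4^k}}\Big|=\frac{y_k^2}2-y_k\cos2\phi_k-\frac{y_k^2}2\cos4\phi_k+O(k^{-3/2}).
\]
Given $n_1,\dots,n_{k-1}$, we have $\phi_k=\mathrm{const}+\sum_{l=4^k}^{n_k}\theta_l+O(2^{-k})$. The terms of this sum come from one sequence, independent of $n_k$, with $\theta_l\asymp2^{-k}$ and $\Delta\theta_l=O(8^{-k})$. By summation by parts, the conditional expectations of $\cos2\phi_k$ and $\cos4\phi_k$ are $O(2^{-k})$.

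Thus $\log|\zeta_{4^k}|$ equals $\frac12\sum_{l<k}y_l^2\asymp\log k$, plus a bounded term, plus a martingale with increments $O(k^{-1/2})$. By Kronecker's lemma the martingale is almost surely $o(\log k)$. So $|\omega_{4^k}|\to\infty$, and $\mu_{4^k}^*(x)\to0$ by \eqref{eq:dens}. By Fubini's theorem, almost surely this holds for almost every $x\in\Lambda_-$. Hence $\mu$ is singular on $\Lambda_-$. It has no atoms there because it is symmetric.
\end{example}

\end{document}
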